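\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Particle systems without tracking]{Nonparametric estimation for interacting particle systems without tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of $N$ diffusive particles in mean-field interaction in $\R^d$, $d\ge2$, is photographed every $\Delta$ units of time over a fixed horizon. The frames show the positions of the particles but not their identities. The limiting Fokker-Planck equation does not determine the drift, and when $N\Delta^{d/2}$ is large, each particle has many plausible successors in the next frame. We prove that the whole drift can nevertheless be estimated. The minimax rate is the one given by $\min(N,\Delta^{-d/2})$ continuously observed trajectories. Our bounds match up to constants, except when $1\ll N\Delta^{d/2}\lesssim\log(1/\Delta)$, where they match up to a logarithmic factor. The upper bound requires time regularity of the density, which is automatic in the Vlasov model when $N$ is polynomial in $1/\Delta$. In that model we also recover the interaction force, including rotational forces that leave no trace in the limit equation. The lower bound rests on a new inequality for the Fisher information of unlabelled data.
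\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Fix $d\ge2$ and $T>0$. Consider $N$ particles in $\R^d$ that move according to
\begin{equation}\label{eq:system}
dX_t^i=b(t,X_t^i,\mu_t^N)dt+dB_t^i,\qquad \mu_t^N=N^{-1}\sum_{i=1}^N\delta_{X_t^i},\qquad t\in[0,T].
\end{equation}
The $B^i$ are independent Brownian motions and the initial positions are independent with law $\mu_0$. For large $N$, the measure $\mu_t^N$ is close to the solution of
\begin{equation}\label{eq:FP}
\partial_t\mu_t+\dv(a\mu_t)=\tfrac12\dv\nabla\mu_t,\qquad a(t,x)=b(t,x,\mu_t).
\end{equation}
Della Maestra and Hoffmann \cite{DMH} showed that, from the $N$ trajectories, the drift $a(t_0,x_0)$ can be estimated at the minimax rate $N^{-s/(2s+1)}$, where $s$ is its effective smoothness. Their estimator integrates against the increments $dX^i_t$, so every particle has to be followed. In this paper the data are only the point clouds
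\begin{equation}\label{eq:data}
\mu^N_{t_k},\qquad t_k=k\Delta,\quad k=0,\dots,T/\Delta,
\end{equation}
where $\Delta\le1$ and $T/\Delta$ is an integer. Each frame contains the same population, but nothing says which point of one frame became which point of the next.

There are two obstacles. First, the number of particles within one diffusion length $\sqrt\Delta$ of a given one is of order
$$\varrho=N\Delta^{d/2},$$
and matching consecutive frames is ambiguous as soon as $\varrho$ is large. Second, even exact knowledge of $(\mu_t)$ does not determine $a$. If $\dv j=0$, the drifts $a$ and $a+j/\mu$ give the same solution of \eqref{eq:FP}. We ask whether $a$ can still be estimated, and how well.

\subsection{Motivation}
Statistical methods for \eqref{eq:system} mostly follow one of two routes. The first uses labelled trajectories, observed continuously \cite{DMH,BPZ} or at high frequency \cite{AHPP}. In dense populations, such as cells, swarms or tracers in a fluid, the labels are the part of the data that is hardest to obtain. The second route fits the evolution of the density, see Lang and Lu \cite{LL} and Nickl, Pavliotis and Ray \cite{NPR}. It is then natural to assume that the forces derive from potentials, since rotations cannot be seen in \eqref{eq:FP}. This limitation is emphasised by Weinreb {\it et al.} \cite{Weinreb}, and the same assumption underlies the theory of trajectory inference of Lavenant {\it et al.} \cite{LZKS}. For recent work on learning particle systems from unlabelled data, see Wei and Lu \cite{WL}.

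Experimentalists have long used a third source of information: the random pattern formed by the particles persists for a short while, and it moves with the flow. This is the principle of particle image velocimetry \cite{Adrian} and of image correlation spectroscopy \cite{HCW}. Our estimator belongs to that family. The use of count fluctuations goes back to Smoluchowski, see \cite{GJ} for a modern treatment. To our knowledge, there is no minimax theory for the drift in the experiment \eqref{eq:data}.

The main difficulty lies in the lower bound. Even without interaction, the likelihood of two consecutive frames is a permanent, see Chertkov {\it et al.} \cite{Chertkov}. This is the broken sample model of DeGroot and Goel \cite{DG}. Bai and Hsing \cite{BH} and Jiao, Wu and Xu \cite{JWX} compare a broken sample with two independent samples. That comparison degenerates as $\Delta\to0$, because the two frames are then strongly dependent. The recovery of the matching itself is studied by Kunisky and Niles-Weed \cite{KNW}.

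\subsection{Results and organisation of the paper}
Our answer is that the data \eqref{eq:data} are worth
$$M=\min\big(N,\Delta^{-d/2}\big)$$
labelled trajectories. Section \ref{sec:model} gives the assumptions and builds the estimator. In Section \ref{sec:minimax}, Theorem \ref{thm:main} shows that it converges at the rate $M^{-s/(2s+1)}$ and that this rate cannot be improved, up to a logarithmic factor in a narrow range of $\varrho$. For $\varrho\lesssim1$, the loss of the labels therefore costs nothing in the rate. For $\varrho\gg1$, the drift remains estimable, but additional particles no longer help. Section \ref{sec:vlasov} treats the Vlasov model and recovers the interaction force.

The value of $M$ has a simple explanation. A cell of side $\sqrt\Delta$ contains about $\varrho$ particles. Its count fluctuates by $\sqrt\varrho$, and this fluctuation is transported during one step before it is forgotten. Signal and noise grow in the same way with $\varrho$, so a crowded cell is worth one tracked particle. There is a Gaussian analogue: for a linear stochastic PDE observed at spatial resolution $\delta$, the transport coefficient has effective sample size $\delta^{-d}$, see Altmeyer, Tiepner and Wahl \cite{ATW} and Strauch and Tiepner \cite{ST}.

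What has to be proved is that no use of the exact positions does better. This is done in Section \ref{sec:info}. Theorem \ref{thm:info} shows that the Fisher information of \eqref{eq:data} is of order $N$ in gradient directions, and at most of order $\Delta^{-d/2}$ along divergence-free currents once $\varrho\gtrsim\log(1/\Delta)$. The proof uses no Gaussian approximation and never evaluates a permanent. It combines the invariance of the data under exchanges of particles with an integration by parts. Section \ref{sec:proofs} contains the proofs of the statistical results, and Section \ref{sec:appendix} those of two analytic lemmas.

\section{Model assumptions and construction of estimators}\label{sec:model}

\subsection{The particle system and its limit}
\subsubsection*{Notation}
We write $|f|_p$ for the norm of $L^p(\R^d)$ and $g_t$ for the centred Gaussian density with covariance $t\,\mathrm{Id}$. We set
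$$\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi,0,\dots,0).$$
The constants $c$, $C$ and those implicit in $\lesssim$ depend only on the parameters of the class under study and on the fixed kernels. They never depend on $N$, $\Delta$ or the bandwidths. The law of \eqref{eq:system} is $\PP^N$. The law of $N$ independent solutions of
\begin{equation}\label{eq:limit}
dX_t=a(t,X_t)dt+dB_t,\qquad X_0\sim\mu_0,
\end{equation}
is $\overline\PP^N$. The solution of \eqref{eq:limit} has marginal densities $\mu_t$.

\subsubsection*{Assumptions} Fix $L\ge1$.

\begin{assumption}\label{ass:chaos}
The system \eqref{eq:system} and its McKean-Vlasov limit are well posed in law, and $|a|\le L$. For every $N$ and every event $A$ on path space,
\begin{equation}\label{eq:change}
\PP^N(A)\le L\,\overline\PP^N(A)^{1/L}.
\end{equation}
\end{assumption}

Inequality \eqref{eq:change} is trivial without interaction. It is proved in \cite[Proposition 19 and Step 1 of the proof of Theorem 18]{DMH} under Assumptions 1, 2 and 4 of that paper, with a constant that depends only on the constants in those assumptions. In particular, it holds if $\int e^{c|x|^2}\mu_0(dx)<\infty$ for some $c>0$ and $b(t,x,\mu)=\int\widetilde b(t,x,y)\mu(dy)$, with $\widetilde b$ bounded and Lipschitz in $(x,y)$ uniformly in $t$. It also holds for the drifts with a smooth nonlinear dependence on $\mu$ considered there. It is the only property of the interaction that Theorem \ref{thm:main} uses.

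Fix $(t_0,x_0)\in(0,T)\times\R^d$ and a compact neighbourhood $\mathcal U\subset(0,T)\times\R^d$ of this point. We describe anisotropic H\"older smoothness through Taylor expansions.

\begin{defi}\label{def:holder}
A function $f$ belongs to $\mathcal H_L^{\alpha,\beta}$ if, for every $(t,x)\in\mathcal U$, there is a polynomial
$$P_{t,x}(u,y)=\sum_{i/\alpha+|\nu|/\beta<1}c_{i,\nu}u^iy^\nu,\qquad |c_{i,\nu}|\le L,$$
such that $|f(t+u,x+y)-P_{t,x}(u,y)|\le L(|u|^\alpha+|y|^\beta)$ whenever $(t+u,x+y)\in\mathcal U$.
\end{defi}

\begin{assumption}\label{ass:smooth}
We have $a\in\mathcal H_L^{\alpha,\beta}$, $\mu\in\mathcal H_L^{\gamma,\beta}$ and $\mu_{t_0}(x_0)\ge1/L$.
\end{assumption}

Throughout, $0<\beta/2\le\alpha\le\gamma$. This includes the parabolic scaling. We denote by $\mathcal P=\mathcal P(\alpha,\beta,\gamma,L)$ the set of pairs $(b,\mu_0)$ that satisfy Assumptions \ref{ass:chaos} and \ref{ass:smooth}.

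The following Gaussian bounds are classical. We need the two variances to be close to each other, and we recall a proof in Section \ref{sec:appendix}.

\begin{lem}\label{lem:heat}
If $|a|\le L$, then \eqref{eq:limit} has a transition density $q(u,x;t,y)$, which is $C^1$ in $x$. With $\tau=t-u\in(0,T]$,
\begin{gather*}
g_{0.9\tau}(y-x)\lesssim q(u,x;t,y)\lesssim g_{1.1\tau}(y-x),\\
|\nabla_xq(u,x;t,y)|\lesssim\tau^{-1/2}g_{1.1\tau}(y-x),\\
|q(u,x;t,y)-q(u,x;t,y')|\lesssim\tau^{-d/2-1/4}|y-y'|^{1/2},
\end{gather*}
with constants that depend on $d,L,T$ only.
\end{lem}

\subsection{A cross-correlation estimator}\label{sec:estimator}
As in \cite{DMH}, we estimate $\pi=a\mu$ and $\mu$ and take their quotient. The estimator of $\pi$ correlates nearby frames, after the deterministic part of the density has been filtered out.

\subsubsection*{Localisation}
Let $\ell=2\lceil\max(\gamma,\beta)\rceil$. Take a bounded kernel $K$, supported in the unit ball, with $\int y^\nu K(y)dy={\bf 1}_{\{\nu=0\}}$ for $|\nu|\le\ell$. Given bandwidths $h_1,h_2$, take weights $H_k$ that vanish unless $|t_k-t_0|\le h_1$ and satisfy
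$$|H_k|\lesssim h_1^{-1},\qquad \Delta\sum_kH_k(t_k-t_0)^i={\bf 1}_{\{i=0\}}\quad(0\le i\le\ell).$$
Local polynomial weights have these properties once $h_1/\Delta$ is large, see \cite[Section 1.6]{Tsybakov}. We put
$$w_k(x)=H_k\,h_2^{-d}K\big((x-x_0)/h_2\big),\qquad \widehat\mu=\Delta\sum_k\int w_k\,d\mu^N_{t_k}.$$

\subsubsection*{Filtering}
Let $n=\lceil\gamma\rceil$ and $c_l=(-1)^{n-l}\binom nl$. When $t$ and $\delta$ are multiples of $\Delta$, the $n$-th difference
$$D_\delta\mu^N_t=\sum_{l=0}^nc_l\,\mu^N_{t+l\delta}$$
is a function of the data. Set $\tau(l,l')=n+1+l'-l\ge1$. Choose a smooth, odd, compactly supported function $\varphi:\R^d\to\R^d$ such that
\begin{equation}\label{eq:norm}
\sum_{l,l'=0}^nc_lc_{l'}\int\varphi(y)y^\top g_{\tau(l,l')}(y)dy=\mathrm{Id}.
\end{equation}
This is possible with $\varphi(y)=\chi(|y|^2)y$. Indeed, the radial function $\sum c_lc_{l'}g_{\tau(l,l')}$ is not identically zero, since its largest variance appears only once.

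\subsubsection*{The estimator}
Define
$$\widehat\pi_\delta=\frac{N\Delta}{\sqrt\delta}\sum_k\iint w_k(x)\,\varphi\Big(\frac{y-x}{\sqrt\delta}\Big)\,D_\delta\mu^N_{t_k}(dx)\,D_\delta\mu^N_{t_k+(n+1)\delta}(dy).$$
Let $J=\lceil\beta/2\rceil$, and let $\lambda_1,\dots,\lambda_J$ be the Richardson weights, which solve $\sum_m\lambda_mm^j={\bf 1}_{\{j=0\}}$ for $0\le j<J$. We set $\widehat\pi=\sum_{m=1}^J\lambda_m\widehat\pi_{m\Delta}$.

Finally, $\widehat b(t_0,x_0)$ is the projection of $\widehat\pi/\widehat\mu$ onto the centred ball of radius $L$, and is $0$ if $\widehat\mu=0$. Any known bound on $|a|$ can serve as the radius. The estimator is a sum over pairs of points at distance $O(\sqrt\Delta)$, and no matching is computed.

\section{Minimax estimation of the drift}\label{sec:minimax}

Define the effective smoothness and the associated rate by
$$\frac1s=\frac1\alpha+\frac d\beta,\qquad r(M)=M^{-s/(2s+1)}.$$
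For a constant $C_0$ fixed in the proof, let
$$M_\star=\begin{cases}\Delta^{-d/2}&\text{if }\varrho\ge C_0\log(1/\Delta),\\ N&\text{otherwise.}\end{cases}$$
For small $\Delta$, we have $M_\star=M$ unless $1<\varrho<C_0\log(1/\Delta)$. In that range, $M\le M_\star\le C_0M\log(1/\Delta)$.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $0<\beta/2\le\alpha\le\gamma$. The following holds whenever $M=\min(N,\Delta^{-d/2})$ is large enough.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{eq:range}
N\le\Delta^{-2\gamma-(d-2-\beta)/2},
\end{equation}
and take $h_1^\alpha=h_2^\beta=r(M)$. Then, for every $u>0$,
$$\sup_{(b,\mu_0)\in\mathcal P}\PP^N\Big(\big|\widehat b(t_0,x_0)-b(t_0,x_0,\mu_{t_0})\big|\ge u\,r(M)\Big)\lesssim u^{-2/L}.$$
\item[(ii)] If $L$ is large enough, there is $c>0$ such that, with or without \eqref{eq:range},
$$\inf_{\widetilde b}\sup_{(b,\mu_0)\in\mathcal P}\PP^N\Big(\big|\widetilde b-b(t_0,x_0,\mu_{t_0})\big|\ge c\,r(M_\star)\Big)\ge\frac14,$$
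where $\widetilde b$ ranges over all estimators based on \eqref{eq:data}.
\end{enumerate}
\end{thm}

We make four comments. {\bf 1)} For $\varrho\lesssim1$, the rate is the minimax rate of \cite[Theorem 15]{DMH} for continuous labelled data. Without interaction, our proof gives the upper bound in mean square. {\bf 2)} The two models used in (ii) have the same density $\mu_t$ at all times. No method based on \eqref{eq:FP} can tell them apart, and neither can independent samples from the $\mu_{t_k}$. The information used in (i) comes from seeing the same particles in successive frames. {\bf 3)} For $\alpha=\gamma=(\beta+1)/2$, condition \eqref{eq:range} reads $\varrho\le\Delta^{-\beta/2}$, which already allows a polynomial amount of crowding. In the Vlasov model, $\gamma$ can be taken arbitrarily large. {\bf 4)} We do not determine the rate when \eqref{eq:range} fails, nor the exact rate when $1\ll\varrho\lesssim\log(1/\Delta)$. Our bandwidths depend on the smoothness.

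\section{Estimation of the interaction in the Vlasov model}\label{sec:vlasov}

Let $\beta\ge1$. Denote by $C^\beta$ the global H\"older space: the derivatives up to order $\lceil\beta\rceil-1$ are bounded, and those of that order are H\"older with exponent $\beta+1-\lceil\beta\rceil$. Let $\mathcal V=\mathcal V(\beta,L)$ be the class of models
$$b(t,x,\mu)=G(x)+F\star\mu(x)$$
such that $F$, $G$ and $\mu_0$ have $C^\beta$ norm at most $L$ and $\int e^{|x|^2/L}\mu_0(dx)\le L$. All three functions are unknown, and the forces need not be gradients.

\begin{thm}\label{thm:vlasov}
Let $d\ge2$ and $\kappa,\varepsilon>0$. Let $M\to\infty$ with $N\le\Delta^{-\kappa}$.
\begin{enumerate}
\item[(i)] With a suitable tuning, $\widehat b(t_0,x_0)-b(t_0,x_0,\mu_{t_0})$ is of order $M^{-\beta/(2\beta+d)+\varepsilon}$ in probability, uniformly over $\mathcal V$.
\item[(ii)] For $L$ large enough, the lower bound of Theorem \ref{thm:main}\,(ii) holds over $\mathcal V$, with $M_\star^{-\beta/(2\beta+d)}$ in place of $r(M_\star)$.
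\item[(iii)] Fix $u_1,u_2\in(0,T)$. There is an estimator $\widehat F$ based on \eqref{eq:data} such that $|\widehat F-F|_\infty\to0$ in probability, for every model of $\mathcal V$ in which $\mu_{u_1}\neq\mu_{u_2}$ and $F$ is supported in $\{|x|\le L\}$.
\end{enumerate}
\end{thm}

Two comments are useful. {\bf 1)} Part (iii) is a counterpart of the consistency theorem \cite[Theorem 17]{DMH} that needs no labels. It also gives the pointwise consistent estimator $\widehat b(u_1,x)-\widehat F\star\mu^N_{u_1}(x)$ of $G(x)$, with $u_1$ rounded to the grid. {\bf 2)} Take $G=0$, $\mu_0=g_1$ and $F=\nabla^\perp W$, with $W$ smooth, radial and compactly supported. Since $W\star g_{1+t}$ is radial, the solution of \eqref{eq:FP} is $\mu_t=g_{1+t}$ for every $W$. The limit equation is then the heat equation and says nothing about $F$. Yet (iii) recovers $F$, even when $\varrho$ is an arbitrarily large power of $1/\Delta$.

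\section{Probabilistic tools: an information inequality}\label{sec:info}

\subsection{The Fisher information of unlabelled frames}
In this section the particles are independent solutions of \eqref{eq:limit}. The drift $a$ is smooth with bounded derivatives, and $|a|\le L$. We assume that, for some $x_1\in\R^d$ and all $t\in[0,T]$,
\begin{equation}\label{eq:densities}
\mu_t\le L\ \text{ on }\R^d,\qquad \mu_t\ge1/L\ \text{ on }\{|x-x_1|\le2\}.
\end{equation}
Let $\mathcal G$ be the sigma-field generated by \eqref{eq:data}. For a bounded vector field $v$, set
$$S(v)=\sum_{i=1}^N\int_0^Tv(t,X^i_t)\cdot dB^i_t,\qquad \mathcal I(v)=\E\big[\E[S(v)\,|\,\mathcal G]^2\big].$$
By Girsanov's theorem, $S(v)$ is the score of the trajectories for the perturbation $a+\theta v$ at $\theta=0$. Hence $\mathcal I(v)$ is the Fisher information of the frames. We always have
\begin{equation}\label{eq:trivial}
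\mathcal I(v)\le\E[S(v)^2]=N\int_0^T\!\!\int|v(t,x)|^2\mu_t(x)\,dx\,dt.
\end{equation}

\begin{thm}\label{thm:info}
\begin{enumerate}
\item[(i)] If $v=\nabla\phi$ with $\phi\in C_c^\infty(\R^d)$, then
$$\mathcal I(v)\ge\E[S(v)^2]-C_\phi N\Delta.$$
\item[(ii)] Suppose that $\mu_t\,v(t,\cdot)=j_t=\nabla^\perp\psi_t$, where $(t,x)\mapsto\psi_t(x)$ is smooth and vanishes for $|x-x_1|\ge1$. Then
$$\mathcal I(v)\le C\Delta^{-d/2}\sum_k\ \sup_{t_k\le t\le t_{k+1}}\Big(\Delta\,|j_t|_2^2+e^{-c\varrho}\,|\psi_t|_2^2\Big),$$
where $C,c>0$ depend only on $d,L,T$.
\end{enumerate}
\end{thm}

Part (i) is elementary and is included for contrast: gradient directions keep almost all their information. By (ii), a fixed divergence-free current keeps a fraction $O(1/\varrho)$ of it when $\varrho\ge c^{-1}\log(1/\Delta)$. The choice of the first two coordinates is immaterial. Every smooth divergence-free field with compact support in a ball is a finite sum of such planar fields, and $\mathcal I^{1/2}$ is a seminorm.

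The idea behind (ii) is the following. Think of inserting a particle that starts near $z$ and ends near $z'$ as a product $A_zB_{z'}$ of two commuting operations, one on each frame. The score is roughly $\int j\cdot A_z\nabla B_z\,dz$. In a crowded system, $A_zB_z$ is close to the identity, so $A_z\nabla B_z$ is close to $\nabla\log B_z$. This is a gradient, and it is orthogonal to $j$. We implement the argument with a truncated series for $(A_zB_z)^{-1}$. The error terms are controlled by Hoeffding's decomposition, whose usefulness for Fisher information is known from \cite{ABBN}.

\subsection{Preparation for the proof of Theorem \ref{thm:info}}
Let $(\mathcal F_t)$ be the filtration of the labelled particles. Let $S_k$ be the contribution of $[t_k,t_{k+1}]$ to $S(v)$, and put $\overline S_k=\E[S_k\,|\,\mu^N_{t_k},\mu^N_{t_{k+1}}]$.

\begin{lem}\label{lem:add}
We have $\mathcal I(v)=\sum_k\E[\overline S_k^2]$.
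\end{lem}

\begin{proof}
Let $U$ be a bounded function of the frames up to $t_k$, and $V$ a bounded function of the frames from $t_{k+1}$ on. By the Markov property and the symmetry in the labels, $V'=\E[V|\mathcal F_{t_{k+1}}]$ is a function of $\mu^N_{t_{k+1}}$. For the same reasons, $\E[(S_k-\overline S_k)V'|\mathcal F_{t_k}]$ is a function of $\mu^N_{t_k}$. It therefore vanishes, by the definition of $\overline S_k$. Thus $\E[(S_k-\overline S_k)UV]=0$, which gives $\E[S_k|\mathcal G]=\overline S_k$. Taking $V=1$ gives $\E[\overline S_kU]=\E[S_kU]=0$, so the $\overline S_k$ are orthogonal.
\end{proof}

We now fix $k$ and shift time so that $[t_k,t_{k+1}]=[0,\Delta]$. The pairs $Z_i=(X_0^i,X_\Delta^i)$ are independent, with density
$$p(x,y)=\mu_0(x)q(0,x;\Delta,y).$$
Let $\Phi(x_1,\dots,x_N;y_1,\dots,y_N)$ be a bounded function, symmetric in the $x_i$ and, separately, in the $y_i$. Assume that $\E[\Phi^2]\le1$. The norm $\E[\overline S_k^2]^{1/2}$ is the supremum of $|\E[\Phi S_k]|$ over such functions.

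For $m\le N$ and $\nu_1,\dots,\nu_m\in L^1(\R^d\times\R^d)$, define the bracket
$$[\nu_1\cdots\nu_m]=\int\Phi\ \prod_{i\le m}\nu_i(x_i,y_i)\prod_{i>m}p(x_i,y_i)\ \prod_{i\le N}dx_i\,dy_i .$$
It is symmetric and multilinear. A factor $p$ can be inserted or removed, as long as there are at most $N$ factors. Write $(f\otimes f')(x,y)=f(x)f'(y)$. Because $\Phi$ is unchanged when $y_1$ and $y_2$ alone are swapped, we have the exchange rule
\begin{equation}\label{eq:exchange}
\big[(f_1\otimes f_1')(f_2\otimes f_2')\cdots\big]=\big[(f_1\otimes f_2')(f_2\otimes f_1')\cdots\big].
\end{equation}

Call {\it admissible} a kernel of the form
$$\Gamma_z(x,y)=\mu_0(x)\,g_\sigma(x-z)\,g_{\sigma'}(y-z),\qquad \sigma,\sigma'>0,\quad 0.1\Delta\le\sigma+\sigma'\le1.2\Delta.$$
Call it {\it wide} if, in addition, $\sigma,\sigma'\ge0.1\Delta$. We write $\nu^\circ=\nu-(\int\nu)p$.

\begin{lem}\label{lem:hoeffding}
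Let $1\le m\le N-1$ and $u\in L^2(\R^d)$. Suppose that $|\nu^i_z|\le\Lambda_i\Gamma^i_z$ for $0\le i\le m$ and for $z$ in the support of $u$, where $\Gamma^0$ is admissible and $\Gamma^1,\dots,\Gamma^m$ are wide. Then
$$N\Big|\int u(z)\big[(\nu^0_z)^\circ\cdots(\nu^m_z)^\circ\big]dz\Big|\le C\Delta^{-d/4}(m+1)\Big(\frac{C(m+1)}\varrho\Big)^{\frac{m-1}2}|u|_2\prod_{i=0}^m\Lambda_i.$$
\end{lem}

\begin{proof}
We may take $\Lambda_i=1$. Let $f=\int u(z)\bigotimes_i(\nu^i_z/p)\,dz$, a function of $m+1$ pairs. Let $f^\circ$ be obtained by centring $f$ in each pair under $p$. Centring is an orthogonal projection in $L^2(p^{\otimes(m+1)})$, and the integral in the statement equals $\E[\Phi f^\circ(Z_1,\dots,Z_{m+1})]$. By symmetry, we may average $f^\circ$ over all sets of $m+1$ indices. The terms of this average are orthogonal. Hence the integral is at most $\binom N{m+1}^{-1/2}\|f\|$ in absolute value, where $\|\cdot\|$ is the norm of $L^2(p^{\otimes(m+1)})$.

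For an admissible kernel, let $\overline\Gamma=\int\Gamma_zdz=\mu_0(x)g_{\sigma+\sigma'}(y-x)$. Lemma \ref{lem:heat} and \eqref{eq:densities} give
$$\iint\frac{\Gamma_z\overline\Gamma}p\lesssim\int\frac{g_{\sigma+\sigma'}(y)^2}{g_{0.9\Delta}(y)}dy\lesssim1.$$
For a wide kernel, $\Gamma_z/\overline\Gamma$ is a Gaussian density in $z$ with variance $\sigma\sigma'/(\sigma+\sigma')\gtrsim\Delta$. Therefore $\iint\Gamma_z^2/p\lesssim\Delta^{-d/2}$. The Cauchy-Schwarz inequality with respect to $\Gamma^0_zdz$ now yields
$$\|f\|^2\le\int u(z)^2\Big(\iint\frac{\Gamma^0_z\overline{\Gamma^0}}p\Big)\prod_{i=1}^m\Big(\iint\frac{(\Gamma^i_z)^2}p\Big)dz\le C^{m+1}\Delta^{-md/2}|u|_2^2.$$
We conclude with $\binom N{m+1}\ge(N/(m+1))^{m+1}$ and $\varrho=N\Delta^{d/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:info}}
Let $Q_{t,u}$ be the transition operator of \eqref{eq:limit}. For a test function $\phi$, It\^o's formula gives
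\begin{equation}\label{eq:clark}
\phi(X_{t_{k+1}})=Q_{t_k,t_{k+1}}\phi(X_{t_k})+\int_{t_k}^{t_{k+1}}\nabla Q_{t,t_{k+1}}\phi(X_t)\cdot dB_t.
\end{equation}

\subsubsection*{Proof of (i)}
The variable
$$\widetilde S=\sum_{i,k}\big(\phi(X^i_{t_{k+1}})-Q_{t_k,t_{k+1}}\phi(X^i_{t_k})\big)$$
is $\mathcal G$-measurable. If $\mathcal L_u$ is the generator, then
$$\nabla Q_{t,t_{k+1}}\phi-\nabla\phi=\int_t^{t_{k+1}}\nabla Q_{t,u}\mathcal L_u\phi\,du,$$
which is $O(\sqrt\Delta)$ by Lemma \ref{lem:heat}. By \eqref{eq:clark}, $\E[(S(v)-\widetilde S)^2]\le C_\phi N\Delta$. This proves (i).

\subsubsection*{Proof of (ii)}
If $\varrho$ is bounded by a constant, the claim follows from \eqref{eq:trivial} and \eqref{eq:densities}. We therefore assume that $\varrho$, and hence $N$, is large.

\medskip\noindent{\it Step 1: a formula for the score.}
For $0<t<\Delta$, define the probability densities
$$q^-_{t,z}(x)=\frac{\mu_0(x)q(0,x;t,z)}{\mu_t(z)},\qquad q^+_{t,z}(y)=q(t,z;\Delta,y).$$
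By \eqref{eq:clark} and It\^o's isometry, the signed measure $\E[\int_0^\Delta v\cdot dB\,;(X_0,X_\Delta)\in\cdot\,]$ has density $\int_0^\Delta\int j_t(z)\cdot q^-_{t,z}\otimes\nabla q^+_{t,z}\,dz\,dt$. Here and below, derivatives are taken in $z$. It follows that
\begin{equation}\label{eq:score}
\E[\Phi S_k]=N\int_0^\Delta\!\!\int j_t(z)\cdot\big[q^-_{t,z}\otimes\nabla q^+_{t,z}\big]dz\,dt.
\end{equation}
Let $\eta$ be a smooth probability density supported in the unit ball, and put
$$\eta_z=\Delta^{-d/2}\eta\big((\cdot-z)/\sqrt\Delta\big),\qquad e_z=\eta_z\otimes\eta_z,\qquad \omega^i_z=\eta_z\otimes\partial_i\eta_z.$$
We use the decomposition
$$q^-\otimes\nabla q^+=(q^--\eta)\otimes\nabla q^++\eta\otimes\nabla(q^+-\eta)+\eta\otimes\nabla\eta,$$
and integrate the second term by parts. Since $\dv j_t=0$, the inner integral in \eqref{eq:score} equals $I-II+III$, where
\begin{gather*}
I=\int j_t\cdot\big[(q^-_{t,z}-\eta_z)\otimes\nabla q^+_{t,z}\big]dz,\qquad II=\int j_t\cdot\big[\nabla\eta_z\otimes(q^+_{t,z}-\eta_z)\big]dz,\\
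III=\int j_t\cdot[\omega_z]\,dz.
\end{gather*}
For $|z-x_1|\le1$, Lemma \ref{lem:heat} and \eqref{eq:densities} give
\begin{equation}\label{eq:dom}
\begin{gathered}
q^-_{t,z}\lesssim\mu_0\,g_{1.1t}(\cdot-z),\qquad q^+_{t,z}+\sqrt{\Delta-t}\,|\nabla q^+_{t,z}|\lesssim g_{1.1(\Delta-t)}(\cdot-z),\\
\eta_z+\sqrt\Delta\,|\nabla\eta_z|\lesssim\mu_0\,g_{0.1\Delta}(\cdot-z)\lesssim g_{0.1\Delta}(\cdot-z).
\end{gathered}
\end{equation}

\medskip\noindent{\it Step 2: the terms $I$ and $II$.}
Both involve a bracket $[f\otimes f']$ with $\int f=\int f'=0$. Insert the factor $p=(p-e_z)+e_z$ and apply \eqref{eq:exchange}:
$$[f\otimes f']=\big[(f\otimes f')(p-e_z)\big]+\big[(f\otimes\eta_z)(\eta_z\otimes f')\big].$$
Every factor on the right has integral zero, and $p-e_z=-e_z^\circ$. Centring is linear, so we may expand the differences $q^\pm-\eta$ and apply Lemma \ref{lem:hoeffding} with $m=1$ to each resulting term.

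By \eqref{eq:dom}, every factor is dominated by a multiple of an admissible kernel. It remains to find one wide factor in each bracket. In the first bracket, it is $e_z$. In the second bracket of $II$, it is $f\otimes\eta_z$. In the second bracket of $I$, it is $f\otimes\eta_z$ if $t\ge\Delta/2$, and $\eta_z\otimes f'$ if $t<\Delta/2$. We obtain
\begin{equation}\label{eq:I}
N(|I|+|II|)\lesssim\Delta^{-d/4}(\Delta-t)^{-1/2}|j_t|_2.
\end{equation}

\medskip\noindent{\it Step 3: an almost closed form.}
For $1\le R\le N-1$ and $i=1,2$, define the smooth functions
$$\Omega_i(z)=\sum_{m=0}^R\big[(p-e_z)^m\omega^i_z\big],$$
and let $\xi_z=\partial_1\eta_z\otimes\partial_2\eta_z-\partial_2\eta_z\otimes\partial_1\eta_z$. We claim that
\begin{equation}\label{eq:curl}
\partial_1\Omega_2-\partial_2\Omega_1=(R+1)\big[(p-e_z)^R\xi_z\big].
\end{equation}
Indeed, $\partial_1\omega^2-\partial_2\omega^1=\xi$ and $\partial_ie=\partial_i\eta\otimes\eta+\omega^i$. Inside a bracket, the exchange rule gives
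$$(\partial_1e)\,\omega^2-(\partial_2e)\,\omega^1=(\partial_1\eta\otimes\eta)(\eta\otimes\partial_2\eta)-(\partial_2\eta\otimes\eta)(\eta\otimes\partial_1\eta)=e\,\xi.$$
The term of index $m$ therefore contributes
$$\big[(p-e)^m\xi\big]-m\big[(p-e)^{m-1}e\,\xi\big]=(m+1)\big[(p-e)^m\xi\big]-m\big[(p-e)^{m-1}\xi\big]$$
to the left-hand side of \eqref{eq:curl}. Here we wrote $e=p-(p-e)$ and removed the factor $p$. The sum over $m$ telescopes, and \eqref{eq:curl} follows.

\medskip\noindent{\it Step 4: the term $III$.}
Since $j_t=\nabla^\perp\psi_t$, an integration by parts and \eqref{eq:curl} give
$$III=(R+1)\int\psi_t\big[(p-e_z)^R\xi_z\big]dz-\sum_{m=1}^R\int j_t\cdot\big[(p-e_z)^m\omega_z\big]dz.$$
The functions $\omega^i_z$ and $\xi_z$ have integral zero. By \eqref{eq:dom}, the functions $e_z$, $\sqrt\Delta\,\omega^i_z$ and $\Delta\,\xi_z$ are dominated by a constant times a wide kernel. By Lemma \ref{lem:hoeffding}, there is a constant $C_1\ge1$ such that, with $\varkappa_m=(m+1)\big(C_1(m+1)/\varrho\big)^{(m-1)/2}$,
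$$N|III|\lesssim\Delta^{-d/4}\Big((R+1)\varkappa_R\,\Delta^{-1}|\psi_t|_2+\sum_{m=1}^R\varkappa_m\,\Delta^{-1/2}|j_t|_2\Big).$$
Choose $R=\lfloor\varrho/(4C_1)\rfloor-1$. It lies between $1$ and $N-1$ when $\varrho\ge8C_1$. Then $\varkappa_m\le(m+1)2^{1-m}$ for all $m\le R$, so
\begin{equation}\label{eq:III}
N|III|\lesssim\Delta^{-d/4}\big(e^{-c\varrho}\Delta^{-1}|\psi_t|_2+\Delta^{-1/2}|j_t|_2\big).
\end{equation}
We integrate \eqref{eq:I} and \eqref{eq:III} over $t\in(0,\Delta)$ and take the supremum over $\Phi$. This gives
$$\E[\overline S_k^2]\lesssim\Delta^{-d/2}\sup_{0\le t\le\Delta}\big(\Delta|j_t|_2^2+e^{-c\varrho}|\psi_t|_2^2\big).$$
Lemma \ref{lem:add} completes the proof. \qed

\section{Proof of the nonparametric estimation results}\label{sec:proofs}

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}
\subsubsection*{Preliminaries}
We have $h_2=M^{-1/(2\beta+d+\beta/\alpha)}$ and $h_1\ge h_2^2$. Hence, as $M\to\infty$,
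\begin{equation}\label{eq:bandwidths}
h_1,h_2\to0,\qquad \sqrt\Delta/h_2\to0,\qquad \Delta/h_1\to0.
\end{equation}
For large $M$, all the points used by the estimator lie in $\mathcal U$, at a distance from its boundary that is bounded below. For such a point $(t,x)$ and small $\epsilon>0$, define
\begin{align*}
\phi_{l,l'}(\epsilon)&=\E\Big[\varphi\Big(\frac{X_{t+(n+1+l')\epsilon^2}-x}\epsilon\Big)\,\Big|\,X_{t+l\epsilon^2}=x\Big],\\
\Theta_{t,x}(\epsilon)&=\epsilon^{-1}\sum_{l,l'}c_lc_{l'}\,\mu_{t+l\epsilon^2}(x)\,\phi_{l,l'}(\epsilon),
\end{align*}
where $X$ solves \eqref{eq:limit}.

\begin{lem}\label{lem:expansion}
Uniformly in $(t,x)$, we have $|\phi_{l,l'}(\epsilon)|\lesssim\epsilon$ and
$$\Theta_{t,x}(\epsilon)=\pi(t,x)+\sum_{1\le j<J}\vartheta_j(t,x)\,\epsilon^{2j}+O(\epsilon^\beta),$$
for some coefficients $\vartheta_j(t,x)$ that do not depend on $\epsilon$.
\end{lem}

\begin{proof}
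Let $\tau=\tau(l,l')$, and let $\mathcal E$ denote the stochastic exponential at time $\tau$. By Brownian scaling and Girsanov's theorem,
$$\phi_{l,l'}(\epsilon)=\E\Big[\varphi(B_\tau)\,\mathcal E\Big(\epsilon\int a\big(t+\epsilon^2(l+u),x+\epsilon B_u\big)\cdot dB_u\Big)\Big].$$
Let $\widetilde a$ be the Taylor polynomial of $a$ at $(t,x)$, multiplied by a fixed smooth cutoff equal to $1$ near the origin. Its derivatives are bounded uniformly. Since $a$ is bounded and $\alpha\ge\beta/2$,
$$|a(t+u,x+y)-\widetilde a(u,y)|\lesssim|u|^{\beta/2}+|y|^\beta\quad\text{for all }(u,y).$$
Let $\widetilde\phi_{l,l'}(\epsilon)$ be the expectation above with the integrand $\widetilde a(\epsilon^2(l+u),\epsilon B_u)$. By Pinsker's inequality, $\phi_{l,l'}(\epsilon)-\widetilde\phi_{l,l'}(\epsilon)=O(\epsilon^{1+\beta})$.

The function $\widetilde\phi_{l,l'}$ is defined for $\epsilon\in[-1,1]$. It is smooth, with uniformly bounded derivatives. Indeed, each derivative of the exponent has bounded moments of all orders, and so does the exponential itself. The substitution $(\epsilon,B)\mapsto(-\epsilon,-B)$ preserves the exponential and changes the sign of $\varphi(B_\tau)$. Hence $\widetilde\phi_{l,l'}$ is odd, which proves the first claim. Moreover $\widetilde\phi_{l,l'}(\epsilon)/\epsilon$ is smooth and even, and its value at $0$ is $\E[\varphi(B_\tau)B_\tau^\top]\,a(t,x)$.

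Now replace $\mu_{t+l\epsilon^2}(x)$ by its Taylor polynomial in time. The error is $O(\epsilon^{2\gamma})$, hence $O(\epsilon^\beta)$. Up to $O(\epsilon^\beta)$, the function $\Theta_{t,x}$ is thus smooth and even, with bounded derivatives. The value of this smooth function at $0$ is $\pi(t,x)$, by \eqref{eq:norm}. We expand it to order $2J\ge\beta$.
\end{proof}

\subsubsection*{Completion of the proof}
We work under $\overline\PP^N$ until Step 4. Fix $\delta=m\Delta$ with $m\le J$, and set
\begin{align*}
f_k(x,y)&=\Delta\,\delta^{-1/2}w_k(x)\,\varphi\big((y-x)/\sqrt\delta\big),\\
\Xi(X,X')&=\sum_{l,l'}c_lc_{l'}\sum_kf_k\big(X_{t_k+l\delta},X'_{t_k+(n+1+l')\delta}\big).
\end{align*}
Then $\widehat\pi_\delta=\mathsf D_\delta+\mathsf O_\delta$, where
$$\mathsf D_\delta=N^{-1}\sum_i\Xi(X^i,X^i),\qquad \mathsf O_\delta=N^{-1}\sum_{i\ne j}\Xi(X^i,X^j).$$
Only $O(h_1/\Delta)$ indices $k$ contribute. With $\overline w=(h_1h_2^d)^{-1}{\bf 1}_{\{|\cdot-x_0|\le2h_2\}}$, we have
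\begin{equation}\label{eq:fk}
|f_k(x,y)|\lesssim\sqrt\Delta\,\min\big(\overline w(x),\overline w(y)\big){\bf 1}_{\{|y-x|\le C\sqrt\Delta\}}.
\end{equation}
At all relevant times $t$, since $\mu\le L$ on $\mathcal U$,
\begin{equation}\label{eq:w}
\E[\overline w(X_t)]\lesssim h_1^{-1},\qquad \E[\overline w(X_t)^2]\lesssim h_1^{-2}h_2^{-d}.
\end{equation}

\medskip\noindent{\it Step 1: the diagonal terms.}
We have $\E[\mathsf D_\delta]=\Delta\sum_k\int w_k(x)\Theta_{t_k,x}(\sqrt\delta)dx$. The Richardson weights remove the coefficients $\vartheta_j$ of Lemma \ref{lem:expansion}. Near $(t_0,x_0)$, the function $\pi$ is the product of two Taylor polynomials, up to $O(|u|^\alpha+|y|^\beta)$, and the weights $w_k$ reproduce this product. Therefore
\begin{equation}\label{eq:bias}
\Big|\sum_m\lambda_m\E[\mathsf D_{m\Delta}]-\pi(t_0,x_0)\Big|\lesssim h_1^\alpha+h_2^\beta+\Delta^{\beta/2}\lesssim r(M).
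\end{equation}
For the variance, fix $l,l'$ and let $\zeta_k$ be the $k$-th summand of $\Xi(X,X)$. Let $\overline\zeta_k=\E[\zeta_k|\mathcal F_{t_k+l\delta}]$. The variables $\zeta_k-\overline\zeta_k$ are orthogonal as soon as their indices differ by at least $(2n+1)J$. By Lemma \ref{lem:expansion}, $|\overline\zeta_k|\lesssim\Delta\,\overline w(X_{t_k+l\delta})$. Using \eqref{eq:fk} and \eqref{eq:w}, we get
$$\E\Big[\Big|\sum_k\zeta_k\Big|^2\Big]\lesssim\frac{h_1}\Delta\cdot\frac\Delta{h_1^2h_2^d}+\Big(\frac{h_1}\Delta\Big)^2\frac{\Delta^2}{h_1^2h_2^d}\lesssim\frac1{h_1h_2^d}.$$
Thus the variance of $\mathsf D_\delta$ is $O\big((Nh_1h_2^d)^{-1}\big)$.

\medskip\noindent{\it Step 2: the projections of the off-diagonal terms.}
From now on, $X$ and $X'$ are independent solutions of \eqref{eq:limit}, and $\Xi=\Xi(X,X')$. Let $\Xi_1=\E[\Xi|X]$ and $\Xi_2=\E[\Xi|X']$. Hoeffding's decomposition gives
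\begin{equation}\label{eq:U}
\E[|\mathsf O_\delta|^2]\lesssim N^2|\E[\Xi]|^2+N\,\E[|\Xi_1|^2+|\Xi_2|^2]+\E[|\Xi|^2].
\end{equation}
Integrating out one of the two paths produces an $n$-th difference of $t\mapsto\mu_t(x)$. This difference is $O(\Delta^\gamma)$, since it annihilates the Taylor polynomial. By \eqref{eq:fk}, \eqref{eq:w} and Minkowski's inequality,
$$|\E[\Xi]|\lesssim\Delta^{2\gamma+(d-1)/2},\qquad \E[|\Xi_1|^2+|\Xi_2|^2]\lesssim\Delta^{2\gamma+d-1}h_2^{-d}.$$
Condition \eqref{eq:range} says that $\varrho\,\Delta^{2\gamma-1}\le\Delta^{\beta/2}$. The first two terms of \eqref{eq:U} are therefore $O(\Delta^\beta+\Delta^{d/2}h_2^{-d})$.

\medskip\noindent{\it Step 3: the last term of \eqref{eq:U}.}
Fix $l,l'$ and let $\zeta_k$ now be the $k$-th summand of $\Xi(X,X')$. By \eqref{eq:fk} and \eqref{eq:w},
$$\E[|\zeta_k|]\lesssim\frac{\Delta^{(d+1)/2}}{h_1},\qquad \E[|\zeta_k|^2]\lesssim\frac{\Delta^{1+d/2}}{h_1^2h_2^d}.$$
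Let $k'>k$, and condition on the two arguments of $f_k$ in $\zeta_k$. The two arguments of $f_{k'}$ are then independent, and their laws are transition densities over the time $(k'-k)\Delta$. Call $q'$ the second of these densities. Since $\int\varphi=0$, the last bound of Lemma \ref{lem:heat} gives, for every $x$,
$$\Big|\int\varphi\Big(\frac{y-x}{\sqrt\delta}\Big)q'(y)dy\Big|=\Big|\int\varphi\Big(\frac{y-x}{\sqrt\delta}\Big)\big(q'(y)-q'(x)\big)dy\Big|\lesssim(k'-k)^{-d/2-1/4}.$$
The conditional mean of $\zeta_{k'}$ is thus $O\big(\sqrt\Delta\,(h_1h_2^d)^{-1}(k'-k)^{-d/2-1/4}\big)$, and
$$|\E[\zeta_k\cdot\zeta_{k'}]|\lesssim\frac{\Delta^{1+d/2}}{h_1^2h_2^d}\,(k'-k)^{-d/2-1/4}.$$
This is summable in $k'$ because $d\ge2$. Summing over $k$ as well, we find
$$\E[|\Xi|^2]\lesssim\frac{\Delta^{d/2}}{h_1h_2^d}.$$

\medskip\noindent{\it Step 4: conclusion.}
Since $h_1h_2^d=r(M)^{1/s}$, estimate \eqref{eq:bias} and Steps 1--3 give
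$$\E\big[|\widehat\pi-\pi(t_0,x_0)|^2\big]\lesssim r(M)^2+\frac{N^{-1}+\Delta^{d/2}}{h_1h_2^d}\lesssim r(M)^2.$$
The estimator $\widehat\mu$ has bias $O(h_1^\alpha+h_2^\beta)$ and, by \eqref{eq:w}, variance $O((Nh_2^d)^{-1})$. It therefore satisfies the same bound. Distinguishing whether or not $|\widehat\mu-\mu_{t_0}(x_0)|\le1/(2L)$, we see that
$$|\widehat b(t_0,x_0)-a(t_0,x_0)|\lesssim|\widehat\pi-\pi(t_0,x_0)|+|\widehat\mu-\mu_{t_0}(x_0)|.$$
By Chebyshev's inequality, the event in Theorem \ref{thm:main}\,(i) has $\overline\PP^N$-probability $O(u^{-2})$. Inequality \eqref{eq:change} completes the proof. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}
\noindent{\it Step 1: a family of small vortices.}
Let $r=r(M_\star)$ and $h_1^\alpha=h_2^\beta=r$. Since $M_\star\lesssim\Delta^{-d/2}\log(1/\Delta)$, the relations \eqref{eq:bandwidths} still hold. Choose smooth functions $H$ and $\chi$, supported in $(-1,1)$, with $H(0)=\chi(1/4)=1$. Put
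$$V(y)=\chi(|y|^2)\,(-y_2,y_1,0,\dots,0),\qquad x_1=x_0-(h_2/2,0,\dots,0),$$
and
$$v(t,x)=H\Big(\frac{t-t_0}{h_1}\Big)\,V\Big(\frac{x-x_1}{h_2}\Big).$$
For $0\le\theta\le c_0r$, let $\PP_\theta$ be the law of the system without interaction that has drift $\theta v$ and initial density $\mu_0=g_1(\cdot-x_1)$. The product of $V$ with any smooth radial function is divergence-free. Hence $\mu_t=g_{1+t}(\cdot-x_1)$ for every $\theta$, and \eqref{eq:densities} holds.

A smooth compactly supported function admits expansions as in Definition \ref{def:holder}, with a remainder bound valid on the whole space. After rescaling, the coefficients of $\theta v$ are $O(\theta r^{-i/\alpha-|\nu|/\beta})=O(c_0)$, and its remainder is $O\big(c_0(|u|^\alpha+|y|^\beta)\big)$. All these models therefore belong to $\mathcal P$ if $L$ is large and $c_0$ is small.

\medskip\noindent{\it Step 2: the information.}
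With $y=x-x_1$, we can write $\mu_tv=\phi_t(|y|^2)(-y_2,y_1,0,\dots,0)$, where $|\phi_t|\lesssim h_2^{-1}$ and $\phi_t$ vanishes on $[h_2^2,\infty)$. Thus
$$\mu_tv=\nabla^\perp\psi_t,\qquad \psi_t(x)=\frac12\int_{|y|^2}^\infty\phi_t(u)du.$$
The function $\psi_t$ is supported in $\{|y|\le h_2\}$ and vanishes for $|t-t_0|\ge h_1$. Moreover $|j_t|_2^2+|\psi_t|_2^2\lesssim h_2^d$. Let $\mathcal I_\theta$ be the information $\mathcal I(v)$ under $\PP_\theta$. By \eqref{eq:trivial} and Theorem \ref{thm:info}\,(ii),
$$\mathcal I_\theta\lesssim h_1h_2^d\,\min\Big(N,\ \Delta^{-d/2}\big(1+\Delta^{-1}e^{-c\varrho}\big)\Big).$$
We take $C_0=1/c$. Then $\mathcal I_\theta\lesssim M_\star h_1h_2^d=r^{-2}$, uniformly in $\theta$.

\medskip\noindent{\it Step 3: a two-point bound.}
For $A\in\mathcal G$, Girsanov's theorem gives $\frac d{d\theta}\PP_\theta(A)=\E_\theta[{\bf 1}_AS(v)]$. This is at most $\mathcal I_\theta^{1/2}$ in absolute value. For $c_0$ small enough and $\theta=c_0r$, we conclude that $|\PP_\theta(A)-\PP_0(A)|\le1/2$ for every $A\in\mathcal G$. The two drifts differ by $\theta/2$ at $(t_0,x_0)$. Any estimator therefore makes an error of at least $\theta/4$, with probability at least $1/4$, under one of the two laws. \qed

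\subsection{Proof of Theorem \ref{thm:vlasov}}
We use the following regularity statement, proved in Section \ref{sec:appendix}.

\begin{lem}\label{lem:time}
For every $\gamma\ge\beta/2$, there is $L'$ such that $\mathcal V(\beta,L)\subset\mathcal P(\gamma,\beta,\gamma,L')$.
\end{lem}

For (i), take $\alpha=\gamma$ so large that \eqref{eq:range} holds and $s/(2s+1)\ge\beta/(2\beta+d)-\varepsilon$. Then apply Theorem \ref{thm:main}\,(i).

For (ii), repeat the proof of the lower bound with $H\equiv1$ and $h_2^\beta=r=M_\star^{-\beta/(2\beta+d)}$. The resulting models belong to $\mathcal V$, with $F=0$ and $G=\theta v$. They satisfy $\mathcal I_\theta\lesssim M_\star h_2^d=r^{-2}$.

For (iii), let $\nu=\mu_{u_1}-\mu_{u_2}$. Let $\widehat\nu$ be the difference of the two frames closest in time to $u_1$ and $u_2$. Let $\mathcal K$ be the set of vector fields supported in $\{|x|\le L\}$ with $C^\beta$ norm at most $L$. It is compact for the uniform norm. Define $\widehat F$ as a measurable minimiser over $f\in\mathcal K$ of
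$$\int\min\Big(1,\big|f\star\widehat\nu(x)-\widehat b(u_1,x)+\widehat b(u_2,x)\big|\Big)g_1(x)dx.$$
By (i), $\widehat b(u_1,x)-\widehat b(u_2,x)\to F\star\nu(x)$ in probability for every $x$. The elements of $\mathcal K$ are uniformly bounded and Lipschitz. The law of large numbers under $\overline\PP^N$ and \eqref{eq:change} then give $\sup_{f\in\mathcal K}|f\star(\widehat\nu-\nu)|_\infty\to0$ in probability. Consequently the criterion converges in probability, uniformly on $\mathcal K$, to the continuous function
$$f\mapsto\int\min\big(1,|(f-F)\star\nu|\big)\,g_1.$$
If this function vanishes at $f$, the Fourier transform of $f-F$ vanishes on the nonempty open set where that of $\nu$ does not. The transform of $f-F$ is real analytic, so $f=F$. Compactness of $\mathcal K$ yields $|\widehat F-F|_\infty\to0$ in probability. \qed

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:heat}}
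The transition density is the parametrix series $q=\sum_mq_m$, where $q_0(u,x;t,y)=g_{t-u}(y-x)$ and
$$q_{m+1}(u,x;t,y)=\int_u^t\!\!\int g_{t'-u}(z-x)\,a(t',z)\cdot\nabla_zq_m(t',z;t,y)\,dz\,dt'.$$
We have $g_\tau+\sqrt\tau\,|\nabla g_\tau|\lesssim g_{1.1\tau}$. The semigroup property and Beta integrals give, by induction,
$$|q_m|+\sqrt\tau\,|\nabla_xq_m|\le\frac{C^{m+1}\tau^{m/2}}{\Gamma((m+1)/2)}\,g_{1.1\tau}(y-x),$$
where $\Gamma$ is Euler's function. Summing over $m$ proves the upper bound and the gradient bound.

For the H\"older bound, we use the forward form of Duhamel's formula,
$$q(u,x;t,y)=g_\tau(y-x)-\int_u^t\!\!\int q(u,x;t',z)\,a(t',z)\cdot(\nabla g_{t-t'})(y-z)\,dz\,dt',$$
together with
$$|\nabla g_\sigma(y)-\nabla g_\sigma(y')|\lesssim|y-y'|^{1/2}\sigma^{-3/4}\big(g_{2\sigma}(y)+g_{2\sigma}(y')\big).$$
The increment of the integral term is $O(|y-y'|^{1/2}\tau^{1/4-d/2})$. That of $g_\tau$ is $O(|y-y'|^{1/2}\tau^{-1/4-d/2})$.

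Finally, $q/g_\tau$ is the expectation of $\exp(\int a\cdot dY-\frac12\int|a|^2)$, where $Y$ is the Brownian bridge from $(u,x)$ to $(t,y)$. The drift of the bridge is $(y-Y_{t'})/(t-t')$, and the expected time integral of its norm is at most $|y-x|+2\sqrt{d\tau}$. Jensen's inequality gives
$$q\gtrsim e^{-L|y-x|}g_\tau(y-x)\gtrsim g_{0.9\tau}(y-x).\qed$$

\subsection{Proof of Lemma \ref{lem:time}}
Assumption \ref{ass:chaos} holds by the result of \cite{DMH} quoted after it. The lower bound on $\mu_{t_0}(x_0)$ follows from Lemma \ref{lem:heat} and the tightness of the initial laws in $\mathcal V$.

Let $E=C^\beta\cap L^1$, with complex scalars. The function $a(t,\cdot)$ has $C^\beta$ norm at most $2L$, and $|\nabla g_t|_1\lesssim t^{-1/2}$. Picard iteration for the linear equation
$$\mu_t=g_t\star\mu_0-\int_0^t\nabla g_{t-u}\star\big(a(u,\cdot)\mu_u\big)du$$
therefore converges in $E$. It shows that $\|\mu_t\|_E\lesssim1$ on $[0,T+1]$, where we extend the autonomous dynamics beyond $T$.

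Fix $t'\in[0,T]$. For complex $\lambda$ with $|\lambda-1|<1/2$, consider the equation
$$m^\lambda_u=g_{\lambda u}\star\mu_{t'}-\lambda\int_0^u\nabla g_{\lambda(u-u')}\star\big((G+F\star m^\lambda_{u'})\,m^\lambda_{u'}\big)du'.$$
We have $|g_{\lambda u}|_1\lesssim1$ and $|\nabla g_{\lambda u}|_1\lesssim u^{-1/2}$. The map $m\mapsto(G+F\star m)m$ is a continuous polynomial on $E$. The right-hand side is thus a contraction on a ball of bounded $E$-valued functions on $[0,u_0]$, for some $u_0\in(0,1/2)$ that depends only on $d,\beta,L,T$. The Picard iterates are holomorphic in $\lambda$, and so is their limit. For real $\lambda$, uniqueness gives $m^\lambda_u=\mu_{t'+\lambda u}$.

Given $t\in(0,T]$, take $u=\min(u_0,t)$ and $t'=t-u$. Cauchy's estimates give $\|\partial_t^i\mu_t\|_E\le C_iu^{-i}$ for every $i$. The time derivatives of $a=G+F\star\mu_t$ satisfy the same bounds in $C^\beta$.

We now expand $\mu$ and $a$ first in time and then in space. The monomials with $i/\gamma+|\nu|/\beta\ge1$ are $O(|u|^\gamma+|y|^\beta)$ on bounded sets, so they can be moved to the remainder. This shows that $\mu$ and $a$ belong to $\mathcal H^{\gamma,\beta}_{L'}$ for some $L'$. \qed

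\end{document}
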